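\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Vt}{\tilde{V}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lefschetz property for symplectic blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cavalcanti's theorem that a small symplectic blow-up has the Lefschetz property whenever the ambient manifold and the submanifold do. A single expansion of the Lefschetz pairing reduces the theorem to a statement about polynomials, which we prove by differentiation. No restriction on the codimension is needed. The same two steps control the kernel of the Lefschetz map when the hypotheses fail.
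\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Br88} Brylinski asked whether every cohomology class of a compact symplectic manifold has a symplectic harmonic representative. Mathieu \cite{Ma95} and Yan \cite{Ya96} found that this happens exactly when the manifold obeys the conclusion of the hard Lefschetz theorem.

\vskip6pt
\noindent
{\bf Lefschetz property.} Let $(X^{2n},\omega)$ be a closed symplectic manifold. For $0\leq i\leq n$, write $\kappa_i(X)$ for the dimension of the kernel of the {\it Lefschetz map at level $i$},
$$\omega^{n-i}: H^i(X)\longrightarrow H^{2n-i}(X).$$
We say that $X$ has the {\it Lefschetz property} if every $\kappa_i(X)$ is zero.
\vskip6pt

By Poincar\'e duality, one may equally ask for these maps to be surjective. Duality also identifies $\kappa_i(X)$ with the nullity (the dimension of the radical) of the {\it Lefschetz pairing} $(x,y)\mapsto\int_X\omega^{n-i}xy$ on $H^i(X)$.

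McDuff \cite{McD84} showed that blowing up along a symplectic submanifold can destroy this property. Cavalcanti \cite[Theorem 2.2]{Ca07} proved that a small blow-up of $X^{2n}$ along $M^{2d}$ retains it, provided that $M$ has it too and $2d<n$. His proof treats the levels $i>2d$, $i=2d$ and $i<2d$ separately. In the last case he rescales the Lefschetz map, passes to a limit, splits the cohomology of $M$ into primitive parts and evaluates a family of determinants of binomial coefficients.

Fern\'andez, Mu\~noz and Ugarte \cite{FMU07} treated blow-ups of projective space along submanifolds with a partial Lefschetz property, again through primitive classes. They remark that their method also yields Cavalcanti's theorem, which they quote without the condition $2d<n$. Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe \cite[Theorem 8.5]{IMMSW} used a flat degeneration to prove an analogue for Artinian Gorenstein algebras, in which the restriction map is assumed to be surjective.

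Here we prove the theorem in every codimension, and at all levels at once, in two steps (see Theorem \ref{T:main}). The first step reads off the leading correction to the Lefschetz pairing from a single integral. The second shows that this correction is nondegenerate, by differentiating a polynomial until only its leading coefficient is left. We use no primitive decomposition, no representation theory of $\mathfrak{sl}_2$ and no binomial determinants. Nor do we need the relation which expresses a power of the exceptional class through Chern and Thom classes.

Both steps have antecedents. Letting the size of the blow-up tend to zero is Cavalcanti's strategy, and doing so for the pairing instead of the map is familiar from combinatorial Hodge theory; see, for instance, the treatment of edge subdivisions by Ardila, Denham and Huh \cite{ADH23}. The differentiation adapts a device of Reid, Roberts and Roitman \cite{RRR91} for monomial complete intersections. We apply it to polynomials with coefficients in $H^*(M)$, which removes the need to decompose $H^*(M)$ first.

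Section \ref{S:blowup} recalls the standard facts about the blow-up, and Section \ref{S:lefschetz} contains the whole proof. The rest is supplementary. In Section \ref{S:kernel} we apply the same two steps to the numbers $\kappa_i$, recovering the other results of \cite{Ca07} on the Lefschetz map. In Section \ref{S:example} we revisit the nonformal six-dimensional example of that paper.

\section{The Blow-up and its Cohomology}\label{S:blowup}

Cohomology has real coefficients, and a symplectic form and its class are denoted by the same letter. Let $(M^{2d},\sigma)$ be a closed symplectic submanifold of a closed symplectic manifold $(X^{2n},\omega)$, so that $\sigma=\omega|_M$, and put $k=n-d$. We assume $k\geq2$. (For $k=1$ the blow-up is $X$ itself, and Theorem \ref{T:main} holds because the Lefschetz property is an open condition on the symplectic class.)

The blow-up $\Xt$ comes with a map $f:\Xt\to X$ of degree one. The exceptional divisor $D=f^{-1}(M)$ is a $\C P^{k-1}$-bundle over $M$, and its normal bundle is the tautological line bundle. Let $a\in H^2(\Xt)$ be minus the Poincar\'e dual of $D$. Then $a$ restricts to the hyperplane class on each fibre of $D\to M$.

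Let $\Vt$ be the preimage of a tubular neighbourhood of $M$, with projection $\pi:\Vt\to M$. Represent $a$ by a form $\alpha$ with compact support in $\Vt$, namely minus a Thom form of $D$. For $u\in H^*(M)$ and $j\geq1$ we write $a^ju\in H^*(\Xt)$ for the class of $\alpha^j\wedge\pi^*u$, extended by zero. Since $f|_{\Vt}$ is homotopic to $\pi$ as a map into $X$, these classes multiply by the rules
\begin{equation}\label{E:products}
(a^ju)(a^lv)=a^{j+l}(uv),\qquad (f^*x)(a^ju)=a^j(x|_M\,u).
\end{equation}
For $w\in H^{2d}(M)$, integration over the fibres of $D$ gives
\begin{equation}\label{E:integral}
\int_{\Xt}a^kw=-\int_D\alpha^{k-1}\wedge\pi^*w=-\int_Mw.
\end{equation}
The only result that we quote for the proof is the following.

\begin{theorem}[McDuff \cite{McD84}]\label{T:mcduff}
For each $i$, the map
$$H^i(X)\oplus\bigoplus_{j=1}^{k-1}H^{i-2j}(M)\longrightarrow H^i(\Xt),\qquad (x,u_1,\dots,u_{k-1})\mapsto f^*x+\sum_{j=1}^{k-1}a^ju_j,$$
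is an isomorphism. For all sufficiently small $\e>0$, the blow-up carries a symplectic form with class $\tilde\omega=f^*\omega+\e a$.
\end{theorem}

\begin{remark}
Only the class $\tilde\omega$ enters below, so the choices made in constructing the form play no role. Normalizing $a$ by another positive factor merely rescales $\e$.
\end{remark}

\section{Blowing up and the Lefschetz Property}\label{S:lefschetz}

Fix a level $0\leq i\leq n$ and set $r=n-i$. We work with polynomials in a central variable $h$ with coefficients in $H^*(M)$. The {\it degree} of a polynomial is its degree in $h$. It has {\it weight} $t$ if, for every $j$, the coefficient of $h^j$ lies in $H^{t-2j}(M)$.

\subsection{The leading term of the pairing}
Let
$$K=\ker\big(\omega^r:H^i(X)\to H^{2n-i}(X)\big),\qquad P=\bigoplus_{j=1}^{k-1}h^jH^{i-2j}(M).$$
To $\xi=(x,p)\in H^i(X)\oplus P$ we attach a class on $\Xt$ and a polynomial of weight $i$:
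$$\xi_\e=f^*x+p(\e a),\qquad g_\xi=x|_M+p.$$
By Theorem \ref{T:mcduff}, $\xi\mapsto\xi_\e$ is an isomorphism onto $H^i(\Xt)$ for every $\e>0$. Define a bilinear form, independent of $\e$, by
$$B(\xi,\eta)=\int_M\big(\text{coefficient of $h^k$ in }(\sigma+h)^rg_\xi g_\eta\big).$$
It is symmetric or skew-symmetric according to the parity of $i$.

\begin{proposition}\label{P:limit}
For small $\e>0$, the number $\kappa_i(\Xt)$ is at most the nullity of the restriction of $B$ to $K\oplus P$.
\end{proposition}

\begin{proof}
Take $\xi=(x,p)$ and $\eta=(y,q)$, and write $(\sigma+h)^rg_\xi g_\eta=\sum_jh^jw_j$. By \eqref{E:products},
$$\tilde\omega^r\xi_\e\eta_\e=f^*(\omega^rxy)+\sum_{j\geq1}\e^ja^jw_j.$$
The class $w_j$ lies in $H^{2n-2j}(M)$, which is zero for $j<k$. Hence \eqref{E:integral} gives
\begin{equation}\label{E:expansion}
\int_{\Xt}\tilde\omega^r\xi_\e\eta_\e=\int_X\omega^rxy-\e^kB(\xi,\eta)+O(\e^{k+1}).
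\end{equation}
Choose a complement $U$ of $K$ in $H^i(X)$, and write the matrix of \eqref{E:expansion} in a basis adapted to $U\oplus(K\oplus P)$. The first term on the right vanishes when either argument lies in $K\oplus P$, and restricts to a nondegenerate form $Q$ on $U$. Divide the rows belonging to $K\oplus P$ by $\e^k$, which does not change the nullity. As $\e\to0$ the resulting matrix tends to
$$\begin{pmatrix}Q&0\\ *&-B|_{K\oplus P}\end{pmatrix},$$
whose nullity is that of $B|_{K\oplus P}$. A small perturbation of a matrix cannot increase its nullity.
\end{proof}

\subsection{Differentiating}
It remains to understand the radical of $B$. The next lemma is the one place where the Lefschetz map of $M$ appears.

\begin{lemma}\label{L:derivative}
Let $m\geq0$, and let $g$ be a nonzero polynomial of weight $d+m-r$ and degree $l\leq m$, with leading coefficient $u\in H^s(M)$. If $h^{m+1}$ divides $(\sigma+h)^rg$, then $s+l<d$ and $\sigma^{d-s}u=0$.
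\end{lemma}

\begin{proof}
The condition on the weight says that $d-s=r+2l-m$. The polynomial $F=(\sigma+h)^rg$ has leading term $h^{r+l}u$ and is divisible by $h^{m+1}$, so $r+l>m$. This is the inequality $s+l<d$. Next, differentiation with respect to $h$ gives
$$(\sigma+h)^{r+1}g'=(\sigma+h)F'-rF,$$
so $h^m$ divides $(\sigma+h)^{r+1}g'$. After $l$ such steps we find that $h^{m-l+1}$ divides
$$(\sigma+h)^{r+l}g^{(l)}=l!\,(\sigma+h)^{r+l}u.$$
Taking the coefficient of $h^{m-l}$, we obtain $\binom{r+l}{m-l}\sigma^{d-s}u=0$. The binomial coefficient is nonzero because $0\leq m-l\leq r+l$.
\end{proof}

\begin{proposition}\label{P:radical}
Let $p$ be a nonzero element of the radical of $B|_P$, with leading term $h^ju$. Then $j\geq i-d$, and $u$ lies in the kernel of the Lefschetz map of $M$ at level $i-2j$.
\end{proposition}

\begin{proof}
Write $(\sigma+h)^rp=\sum_eh^ec_e$. For $1\leq e\leq k-1$ and $v\in H^{i-2(k-e)}(M)$ we have
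$$0=B(p,h^{k-e}v)=\int_Mc_ev,$$
so $c_e=0$ by Poincar\'e duality on $M$. Thus $h^{k-1}$ divides $(\sigma+h)^rg$, where $g=p/h$. This $g$ has weight $i-2=d+(k-2)-r$ and degree $j-1\leq k-2$. Now apply Lemma \ref{L:derivative} with $m=k-2$, $l=j-1$ and $s=i-2j$.
\end{proof}

The theorem is now immediate.

\begin{theorem}\label{T:main}
Let $M$ be a closed symplectic submanifold of a closed symplectic manifold $X$, and suppose that both have the Lefschetz property. Then the blow-up $(\Xt,\tilde\omega)$ of $X$ along $M$ has the Lefschetz property for all sufficiently small $\e>0$.
\end{theorem}

\begin{proof}
At each of the finitely many levels, the hypothesis on $X$ gives $K=0$. The hypothesis on $M$ makes $B|_P$ nondegenerate, by Proposition \ref{P:radical}. Hence $\kappa_i(\Xt)=0$ by Proposition \ref{P:limit}.
\end{proof}

\begin{remark}
After dividing both arguments by $h$, the form $B|_P$ becomes the Lefschetz pairing of $M\times\C P^{k-2}$ at level $i-2$. Its nondegeneracy could therefore also be deduced from the theory of tensor products of $\mathfrak{sl}_2$-modules. Lemma \ref{L:derivative} replaces that theory, as well as the determinants of \cite{Ca07}.
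\end{remark}

\section{The Kernel of the Lefschetz Map}\label{S:kernel}

Neither proposition above assumes the Lefschetz property, so they also give information when it fails. We keep the same notation, take $\e$ small, and set $\kappa_s(M)=0$ for $s<0$. Let $K_0=\{x\in K: x|_M=0\}$.

\begin{theorem}\label{T:bound}
For arbitrary $X$ and $M$,
$$\dim K_0\ \leq\ \kappa_i(\Xt)\ \leq\ \kappa_i(X)+\sum_{j=\max(1,\,i-d)}^{k-1}\kappa_{i-2j}(M).$$
\end{theorem}

\begin{proof}
If $x\in K_0$, then $af^*x=0$ by \eqref{E:products}, so $\tilde\omega^rf^*x=f^*(\omega^rx)=0$. This proves the first inequality.

The rank of $B$ on $K\oplus P$ is at least its rank on $P$. Proposition \ref{P:limit} therefore gives $\kappa_i(\Xt)\leq\dim K+\dim N$, where $N$ is the radical of $B|_P$. Filter $N$ by degree. By Proposition \ref{P:radical}, the $j$-th graded piece is zero for $j<i-d$, and otherwise the leading coefficient embeds it in a space of dimension $\kappa_{i-2j}(M)$.
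\end{proof}

The sum vanishes if $M$ has the Lefschetz property. It also vanishes for every $M$ when $i\geq2d$, since then $i-2j\leq0$ in each term and $\kappa_0(M)=0$. For $i>2d$ we have $K_0=K$, and so $\kappa_i(\Xt)=\kappa_i(X)$. These statements contain Propositions 2.1 and 2.3 of \cite{Ca07}. The theorem also contains the result of \cite{FMU07} that a blow-up of projective space is Lefschetz up to level $s+2$ if $M$ is so up to level $s$.

We turn to a condition which makes the kernel shrink.

\begin{theorem}\label{T:drop}
Suppose that the restriction map $K\to H^i(M)$ is surjective. If $M$ has the Lefschetz property, or if $i=2d$, then
$$\kappa_i(\Xt)=\kappa_i(X)-b_i(M).$$
\end{theorem}

\begin{proof}
Let $\xi=(x,p)$ lie in the radical of $B|_{K\oplus P}$, and write $(\sigma+h)^rg_\xi=\sum_eh^ec_e$. Pairing with $P$ gives $c_1=\dots=c_{k-1}=0$, as before. Pairing with $K$ gives $c_k=0$, because $K$ restricts onto $H^i(M)$. Finally, $c_0=(\omega^rx)|_M=0$.

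If $g_\xi\neq0$, then Lemma \ref{L:derivative} applies to it with $m=k$. The conclusion $\sigma^{d-s}u=0$ is impossible when $M$ has the Lefschetz property, and the conclusion $s+l<d$ is impossible when $s+2l=i=2d$. So $g_\xi=0$, that is, $p=0$ and $x\in K_0$. Proposition \ref{P:limit} and Theorem \ref{T:bound} now give $\kappa_i(\Xt)=\dim K_0=\kappa_i(X)-b_i(M)$.
\end{proof}

\begin{remark}
Let $M$ be connected. At level $2d$ the restriction of $K$ is either surjective or zero, and the kernel accordingly loses one dimension or none. If $M$ is a surface and $i=1$, then $P=0$ and $B(x,y)=\int_M(xy)|_M$. This form is skew, so by Proposition \ref{P:limit} the kernel loses at least two dimensions unless $B$ vanishes on $K$. We have thus also recovered Proposition 2.2 and Theorem 2.1 of \cite{Ca07}.
\end{remark}

\section{An Example}\label{S:example}

We close by checking Cavalcanti's example of a nonformal manifold with the Lefschetz property \cite[Example 4.2]{Ca07}, using Theorem \ref{T:drop}.

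\begin{example}
Let $X$ be the product of two Heisenberg $3$-manifolds. It has an invariant coframe $e_1,\dots,e_6$ with $de_3=e_{12}$, $de_6=e_{45}$ and the other $e_j$ closed, where $e_{jl}=e_j\wedge e_l$. Give it the symplectic form $\omega=e_{14}+e_{23}+e_{56}$. Invariant forms compute the cohomology of $X$ \cite{No54}, and a direct calculation shows that $K$ is spanned by $e_2,e_5$ at level $1$ and by $e_{25}$ at level $2$.

Let $\partial_1,\dots,\partial_6$ be the dual frame, and let $M$ be the product of the closed orbits of $\partial_1+\partial_2+\partial_3$ and $\partial_4+\partial_5+\partial_6$ through the base points of the two factors. If $t_1,t_2$ are the parameters on these orbits, then $e_2$, $e_5$ and $\omega$ restrict to $dt_1$, $dt_2$ and $dt_1\wedge dt_2$. So $M$ is a symplectic torus, and $K\to H^i(M)$ is an isomorphism for $i=1,2$. By Theorem \ref{T:drop}, $\kappa_1(\Xt)=\kappa_2(\Xt)=0$. Levels $0$ and $3$ are automatic, so $\Xt$ has the Lefschetz property.

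The Massey product $\langle e_1,e_2,e_1\rangle$ on $X$ is represented by $\pm2e_{13}$, which does not lie in the indeterminacy $e_1H^1(X)=\operatorname{span}\{e_{14},e_{15}\}$. By Theorem \ref{T:mcduff}, $f^*$ is bijective on $H^1$ and injective on $H^2$, so the product remains nontrivial on $\Xt$. Hence $\Xt$ is not formal \cite{DGMS75}.
\end{example}

\end{document}
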